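# Largest Rabi Splitting of a Planar Microcavity with an Embedded Superlattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the largest Rabi splitting that a planar dielectric microcavity can have when its excitons occupy $M$ half-waves of the optical mode, and the unique layer sequence that attains it. In that sequence a superlattice is interrupted by low-index layers that end at the nodes of the field and thicken away from the center. The shortfall from the bulk-polariton splitting decreases as $M^{-3/2}$, compared with $1/M$ for a filled cavity between quarter-wave mirrors, even excitonic ones. The same law, with the same constant, is asymptotically the best possible for a given number of wells. For AlGaAs indices, the calculated gain over a filled $3\lambda/2$ cavity is 16% with no additional superlattice. At $M=32$ the gain is 87%, and the splitting is 96% of the bulk value.

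---

An exciton in a semiconductor microcavity, like an atom between two mirrors, forms a doublet with a resonant photon mode [1]. The separation of the doublet, or Rabi splitting, grows with the oscillator strength and with the share of the optical field that overlaps the excitons. Mirror penetration is the main obstacle to a large overlap, since a Bragg reflector of small index contrast can store more energy than the cavity itself.

Several remedies have been tried. Tredicucci *et al.* made the whole cavity of bulk GaAs [2]. Dickerson *et al.* filled a $3\lambda/2$ cavity with a superlattice whose excitons were localized by an electric field, and measured 9.5 meV at 238 K [3]. Bloch *et al.* reached 19 meV by placing wells in the mirrors as well as in the cavity [4], and Askitopoulos *et al.* distributed them through a Bragg stack [5]. On the theoretical side, Zhang *et al.* studied long cavities with a few wells at every antinode [6], and Wang *et al.* compared types of mirror for a single well [7]. Canales *et al.* identified the polariton splitting of the bulk active material as a ceiling for any cavity [8]. These works leave open how closely a structure of given size can approach that ceiling, and which structure comes closest.

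In this Communication we answer both questions for planar stacks at normal incidence. The optimization covers all index profiles and all distributions of wells within the material limits, with no assumption of periodicity or symmetry. The work is analytical, and no measurement or computer simulation is reported.

The principle is that a thin low-index layer next to a node confines light at little cost. If its phase thickness is $\phi$, it lowers the field amplitude by a fraction of order $\phi^2$ but stores energy only of order $\phi^3$. Many such layers can therefore bring the field down before it reaches the passive mirrors. Keeping an unwanted material near the nodes is an old idea in the design of low-loss reflectors [9,10], where Carniglia and Apfel chose the thicknesses pair by pair. Gradual confinement is familiar from photonic-crystal cavities [11], and two-valued optimal profiles from the maximization of photon lifetime [12]. What is new here is the exact global optimum for the exciton-photon coupling and its scaling law.

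We treat the superlattice, of period $D$, as a uniform medium with background index $n_A$ and one lossless exciton resonance at vacuum wavelength $\lambda$. Frequencies are in units of the exciton frequency, and the coordinate is $x=2\pi n_Az/\lambda$. The permittivity of the stack is

$$\epsilon(x,\omega)=n_A^2\left[q(x)+\frac{a(x)\,\Omega_b^2}{1-\omega^2}\right],$$

where $\Omega_b$ is the bulk-polariton splitting of the superlattice and $a$ is its local fraction. Let $n_L<n_A$ be the lowest available index, $r=n_L/n_A$, and $\eta=1-r^2$. We admit every profile with

$$0\le a\le1,\qquad r^2+\eta a\le q\le1. \tag{1}$$

This includes the superlattice ($a=q=1$), transparent layers of any index between $n_L$ and $n_A$, and fine mixtures such as isolated wells. The background permittivity of the wells is retained throughout. Note that Eq. (1) implies $a\le q$.

The mirrors are taken to be semi-infinite, so a resonant cavity mode is a real, square-integrable solution of $E''+qE=0$. Define

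$$W=\int qE^2dx=\int E'^2dx,\qquad A=\int aE^2dx,\qquad \Gamma=A/W.$$

The Rabi splitting of the mode is given by the standard expression

$$\Omega=\Omega_b\sqrt{\Gamma}. \tag{2}$$

Since $\Gamma\le1$, this contains the ceiling of Ref. 8.

Thick structures have other photon modes nearby, so we first show in what sense Eq. (2) survives their presence. The full field equations are

$$q\dot{\mathcal E}=-\mathcal B'-\Omega_baJ,\quad \dot{\mathcal B}=-\mathcal E',\quad \dot J=\Omega_b\mathcal E-X,\quad \dot X=J.$$

Their frequency operator is self-adjoint in the norm $\int[q|\mathcal E|^2+|\mathcal B|^2+a|J|^2+a|X|^2]dx$. Let $\omega_\pm$ be the positive roots of $(1-\omega^2)^2=\Gamma\Omega_b^2\omega^2$, so that $\omega_+-\omega_-=\Omega$ and $\omega_+\omega_-=1$. For each root take the state

$$\mathcal E=E,\quad \mathcal B=E'/i\omega,\quad X=\Omega_bE/(1-\omega^2),\quad J=-i\omega X,$$

whose squared norm is $2W(1+\omega^{-2})$. With time dependence $e^{-i\omega t}$ it satisfies the last three equations. In $\dot{\mathcal E}$ it leaves the residual $\Omega_b\Gamma^{-1/2}(a/q-\Gamma)E$, up to a constant phase. This residual is orthogonal to the state, and its squared norm is at most $\Omega_b^2(1-\Gamma)W$ because $a\le q$. Hence the two states have mean frequencies exactly $\omega_\pm$, and their spectral variances obey

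$$\sigma_\pm^2\le\frac{\Omega_b^2(1-\Gamma)}{2(1+\omega_\pm^{-2})}. \tag{3}$$

Whatever the mode spacing, raising $\Gamma$ both widens the doublet and tightens this limit on the spread of its components.

We call the interval between consecutive nodes of $E$ a *lobe*, and the interval from a node to an adjacent antinode a *half-lobe*. Suppose that the excitons are confined to a window of $M$ consecutive lobes. Outside the window the layers are transparent, with indices between $n_L$ and $n_H=hn_A$, where $r<h\le1$. Let $\Gamma_M$ be the largest possible $\Gamma$, and put

$$K=\frac{\pi}{4(h-r)}.$$

Our main result is the following prescription. For a trial value $\Gamma=1-\gamma$ and for $0\le\phi<\pi/2$, define

$$\beta(\phi)=\arctan(r\tan\phi),\qquad U(\phi)=\tan\phi-\frac{\eta\Gamma}{r}\beta(\phi).$$

If $M=2m$, set $\phi_0=0$. If $M=2m+1$, let $\phi_0$ solve

$$r^2\tan\phi_0=\eta\gamma\,(\pi/2-\phi_0). \tag{4}$$

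Obtain $\phi_1,\dots,\phi_m$ from

$$r^2\tan\phi_j-\eta\gamma\,(\pi-\phi_j)=U(\phi_{j-1}). \tag{5}$$

*Then $\Gamma_M$ is the unique value of $\Gamma$ in $(0,1)$ for which*

$$U(\phi_m)=2\eta\Gamma K. \tag{6}$$

*Up to translation, exactly one stack attains it.* That stack is symmetric. Going outward, lobe $j=1,\dots,m$ consists of superlattice followed by low-index material, with thicknesses

$$\frac{\lambda}{2\pi n_A}(\pi-\phi_j)\qquad\text{and}\qquad\frac{\lambda}{2\pi n_L}\beta(\phi_j). \tag{7}$$

For odd $M$ there is also a central lobe. It is a superlattice of thickness $(\pi-2\phi_0)\lambda/2\pi n_A$ between two low-index layers, each of thickness $\beta(\phi_0)\lambda/2\pi n_L$. Quarter-wave mirrors, beginning with $n_H$, complete the structure.

The proof rests on a change of variables. On a half-lobe $|E|$ is monotonic, so $w=E'^2$ is a function of $y=E^2$, and the wave equation becomes

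$$dw/dy=-q,\qquad w(0)=s^2,\qquad w(Y)=0. \tag{8}$$

Here $s$ is the magnitude of the slope at the node and $Y$ is the peak intensity. Since $EE'$ vanishes at both ends, the half-lobe contributes $\int_0^{\sqrt Y}\sqrt w\,d|E|$ to $W$.

Consider first a mirror, entered at a node of slope $s$. In the rising half-lobe $w\ge s^2-h^2y$, so $Y\ge s^2/h^2$ and the contribution to $W$ is at least $\pi s^2/4h$. In the falling half-lobe $w\ge r^2(Y-y)$. Its contribution is therefore at least $\pi rs^2/4h^2$, and the slope at the next node is at least $rs/h$. Summing the geometric series gives

$$W_{\rm mirror}\ge Ks^2, \tag{9}$$

with equality only for the quarter-wave mirror. It remains to maximize $A/[W_{\rm in}+K(s_L^2+s_R^2)]$, where $W_{\rm in}$ is the window's contribution and $s_L,s_R$ are the slopes at its ends. The argument below solves this problem for every $K>0$.

Take one half-lobe in the window, and let $A$ and $W$ denote its contributions. Equation (1) gives $a\le(q-r^2)/\eta$, whence

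$$\eta(\Gamma W-A)\ge\int_0^{\sqrt Y}\left[\frac{r^2E^2}{\sqrt w}-(1-\eta\Gamma)\sqrt w\right]d|E|. \tag{10}$$

The integrand decreases strictly with $w$, and Eq. (8) requires $w\le\min(s^2-r^2y,\;Y-y)$. For given $s$ and $Y$, the minimum is thus reached by just one profile: low-index material next to the node and pure superlattice next to the antinode.

Scale to $Y=1$ and write $s^2=1-\eta\sin^2\phi$, with $0\le\phi\le\pi/2$. In the superlattice, $|E|=\cos t$ for $0\le t\le\pi/2-\phi$. In the low-index layer, $|E|=(s/r)\sin rt$ for $0\le t\le\beta/r$, with $t$ now measured from the node. Integration gives

$$2A=\frac\pi2-\phi+\sin\phi\cos\phi,\qquad 2W=\frac\pi2-\phi+\frac{s^2\beta}{r}.$$

For any real $u$, let $G(\phi)=2\eta(\Gamma W-A)+us^2$. Using $d\beta/d\phi=r/s^2$, we find

$$dG/d\phi=2\eta\sin\phi\cos\phi\,[U(\phi)-u].$$

Since $s^2\ge\cos^2\phi$, we have $U'=\sec^2\phi-\eta\Gamma/s^2>0$, so $U$ rises from $0$ to $\infty$. The unique minimum of $G$ is therefore at $\phi=0$ if $u\le0$, and at $U(\phi)=u$ otherwise. Evaluating it and restoring $Y$, we conclude that every admissible half-lobe satisfies

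$$2\eta(\Gamma W-A)+us^2\ge Yg(u), \tag{11}$$

where

$$g(u)=\begin{cases}u-\eta\gamma\pi/2,&u\le0,\\[2pt] r^2\tan\phi-\eta\gamma(\pi/2-\phi),&u=U(\phi)\ge0.\end{cases}$$

Equations (4)–(6) have a solution. Indeed, the left side of Eq. (5) increases with $\phi_j$ from $-\pi\eta\gamma$ to $\infty$, so each $\phi_j$ is uniquely defined and continuous in $\gamma$. At $\gamma=0$ all the angles vanish and the left side of Eq. (6) is the smaller. At $\gamma=1$ it is the larger. Choose any root in between and write $u_j=U(\phi_j)$.

Now take an arbitrary admissible stack and number its lobes outward from the middle of the window. In lobe $j$, apply Eq. (11) with $u=u_j$ to the outer half and with $u=-u_{j-1}$ to the inner half. The two halves share the same $Y$, and Eq. (5) says precisely that $g(u_j)+g(-u_{j-1})=0$. If there is a central lobe, use $u=u_0$ in both halves; Eq. (4) says that $g(u_0)=0$. When all these inequalities are added, the slope terms cancel at every interior node. By Eq. (6), what remains is

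$$\Gamma\,[W_{\rm in}+K(s_L^2+s_R^2)]-A\ge0. \tag{12}$$

Together with Eq. (9), this shows that no stack has an overlap above $\Gamma$. Equality requires equality in each mirror and each half-lobe, which singles out the stack of Eq. (7), and that stack does give equality. Every root therefore equals $\Gamma_M$, which also proves that the root is unique.

For large $M$ the optimum obeys

$$1-\Gamma_M=[C+o(1)]\,\frac{r^2}{(\eta M)^{3/2}},\qquad C=\frac{8\sqrt\pi}{3^{7/4}}\approx2.07, \tag{13}$$

for any fixed $K>0$. To derive this, note first that filling the window gives $\Gamma_M\ge\pi M/(\pi M+4K)$, so $\gamma\to0$. With $\beta_j=\beta(\phi_j)$, Eq. (5) can be written

$$u_j-u_{j-1}=\eta\left[\tan\phi_j-\beta_j/r+\gamma(\pi-\phi_j+\beta_j/r)\right]>0.$$

For small $u_j$ we have $u_j=r^2\tan\phi_j\,[1+O(u_j^2+\gamma)]$. The increment is then

$$\eta f(u_j)\,[1+O(u_j^2+\gamma)],\qquad f(u)=\frac{u^3}{3r^4}+\pi\gamma.$$

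Fix a small $u_*<\eta K$. While $u_j\le u_*$, the relative change of $f$ in one step is $O(u_*^2)$. Each such step therefore adds $\eta[1+O(u_*^2+\gamma)]$ to $\int du/f$. The steps with $u_j>u_*$ have increments bounded below independently of $\gamma$, and their number is bounded because $u_m\le2\eta K$.

Two parts of $\int_0^\infty du/f$ are left uncovered. One lies below $u_0=O(\gamma)$. The other lies above the last $u_j\le u_*$, which exceeds $r^2u_*-\pi\eta\gamma$ by Eq. (5). Both stay bounded as $\gamma\to0$. Letting $\gamma\to0$ and then $u_*\to0$ gives

$$\frac{\eta M}{2}\sim\int_0^\infty\frac{du}{f(u)}=\frac{2\pi}{3\sqrt3}\,(3r^4)^{1/3}(\pi\gamma)^{-2/3},$$

which is Eq. (13).

One might hope to do better by spreading the same wells over more antinodes. To leading order this is impossible. *Among all stacks that satisfy Eq. (1) and contain at most $N$ superlattice periods, placed anywhere, the supremum of $\Gamma$ obeys Eq. (13) as $N\to\infty$, with $M$ replaced by $2n_AND/\lambda$.*

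To see this, write the constraint as $\int a\,dx\le d=2\pi n_AND/\lambda$. The optimal stack with $\lfloor d/\pi\rfloor$ lobes satisfies it, so the stated value is reached. For the converse, fix a small $\delta>0$ and call a lobe *full* if $\int a\,dx$ over it exceeds $\pi-\delta$. At most $M'=\lfloor d/(\pi-\delta)\rfloor$ lobes are full.

By Sturm comparison, every lobe has length between $\pi$ and $\pi/r$, so a lobe that is not full has $\int(1-a)dx\ge\delta$. Since $|E|$ is concave on a lobe, $|E|\ge\sqrt Y\,rt/\pi$ at distance $t$ from the nearer node. Also $q-a\ge r^2(1-a)$. A lobe that is not full therefore has

$$W-A\ge cY,\qquad c=\frac{r^4\delta^3}{12\pi^2}. \tag{14}$$

In addition $W\le\pi Y/r$, and its end slopes satisfy $s_1^2,s_2^2\le Y$. Let $\Gamma'$ be the optimum for $M'$ lobes with $K$ replaced by $K'=c/4$. For large $d$ we have $1-\Gamma'\le rc/2\pi$, and each lobe that is not full then satisfies

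$$\Gamma'W-A\ge cY/2\ge\Gamma'K'(s_1^2+s_2^2). \tag{15}$$

The optimum increases with the number of lobes, as is seen by appending a lobe of pure superlattice. Hence every maximal run of full lobes satisfies Eq. (12) with $\Gamma'$ and $K'$. The boundary terms it needs are supplied by its two neighbors through Eq. (15). Adding over all lobes gives $A\le\Gamma'W$ for the whole stack. The constant in Eq. (13) does not depend on $K'$, so letting $d\to\infty$ and then $\delta\to0$ completes the proof.

The earlier schemes serve as controls. Those that leave a fixed part of every lobe without wells, as in Refs. 4–6, stay a finite distance below $\Omega_b$ however many antinodes they use, by Eq. (14). A stronger competitor is the combination suggested in Ref. 3, a filled cavity whose superlattice continues into the mirrors. Take $M_c$ filled lobes and, on each side, $p$ quarter-wave pairs of superlattice and low-index material, so that $M=M_c+2p$. Each pair reduces the intensity by $r^2$, which gives

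$$\Gamma=\frac{M_c+S}{M_c+(1+r)S+r^{2p}/(h-r)},\qquad S=\frac{1-r^{2p}}{\eta}. \tag{16}$$

The plain filled cavity is the case $p=0$. Since $M_c+S\le M$ and $rS+r^{2p}/(h-r)\ge r/\eta$, every member of this family has $1-\Gamma\ge r/(r+\eta M)$. The optimal stack thus improves the exponent from $1$ to $3/2$.

For a numerical comparison we use the mirrors of Ref. 3, whose layer thicknesses imply $n_L=2.92$ and $n_H=3.34$ at $\lambda=804$ nm, and we assume $n_A=3.5$. Rounding gives $r=5/6$, $h-r=0.12$, and $2\eta K=4.00$. Table I lists the results. The last column is calibrated by identifying the measured 9.5 meV with Eq. (2) for a filled three-lobe cavity, which implies a bulk splitting of 18.5 meV.

**Table I.** Overlap $\Gamma$ for three designs, from hand evaluation of Eqs. (4)–(6) and (16). The last two columns refer to the optimal stack; its total superlattice thickness is in units of $\lambda/2n_A$.

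| $M$ | Filled cavity | Best of Eq. (16) | Optimum $\Gamma_M$ | Superlattice thickness | Splitting (meV) |
|---|---|---|---|---|---|
| 3 | 0.265 | 0.265 | 0.283 | 2.21 | 9.8 |
| 4 | 0.324 | 0.324 | 0.355 | 2.97 | 11.0 |
| 9 | 0.519 | 0.552 | 0.610 | 6.44 | 14.4 |
| 32 | 0.793 | 0.872 | 0.924 | 24.3 | 17.8 |

The filled $3\lambda/2$ cavity is within 4% of the largest splitting possible with three antinodes. However, the four-lobe optimum ($\phi_1=0.621$, $\phi_2=0.994$) uses slightly less superlattice and gives a splitting 16% larger.

For $M=32$ the root is $\gamma=0.0756$, and the angles $\phi_1,\dots,\phi_{16}$ are

$$0.10,\ 0.20,\ 0.30,\ 0.39,\ 0.48,\ 0.56,\ 0.65,\ 0.73,\ 0.81,\ 0.89,\ 0.97,\ 1.05,\ 1.13,\ 1.20,\ 1.27,\ 1.33.$$

The AlAs layers grow from about 4 nm to about 56 nm. A plain filled cavity would need about 100 half-waves, four times as much superlattice, to give the same splitting. Equation (3) limits the rms spread of each polariton to about $\Omega/7$. The window is 3.8 μm thick, so the localizing field of 15 kV/cm inferred in Ref. 3 would require a voltage drop of about 6 V.

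Because Table I gives true maxima, it also allows comparison with samples whose layout is not specified. For these indices, the 32-lobe stack exceeds *every* structure with the same wells on nine or fewer antinodes by a factor of at least $\sqrt{0.924/0.610}=1.23$. A nine-antinode sample with the 19 meV splitting of Ref. 4 would thus be raised above 23 meV within the model.

In this work we have obtained the exact optimum for any number of active half-waves, and the asymptotic optimum for a given number of wells. The exact optimum at a fixed, finite number of wells remains open. The energies quoted are predictions of a lossless single-resonance model with continuously adjustable thicknesses, and they will need correction when the splitting exceeds the exciton binding energy [4,13]. The prescription depends only on refractive indices, so it applies equally to II-VI and nitride structures whose active medium has the highest index in the stack. For the 32-lobe example, less than 5% remains to be gained from any further change of the optical structure, and a substantially larger splitting requires a larger $\Omega_b$.
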